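\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tLam}{\widetilde{\Lambda}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}

\title[2D mass-critical ZK equation]{Failure of scattering at every mass for the 2D cubic Zakharov-Kuznetsov equation}
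\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the focusing mass-critical Zakharov-Kuznetsov equation
\begin{equation*}
\partial_t\phi+\partial_{x_1}(\Delta \phi+\phi^3)=0,\quad (t,x)\in [0,\infty)\times \mathbb{R}^{2},
\end{equation*}
has global non-scattering Schwartz solutions of every positive mass. Thus scattering fails below the ground state, and it fails for data that are arbitrarily small in any Sobolev space $H^r$. The same examples show that the angular weight in the small data scattering theorem of Correia-Kinoshita cannot be weakened within their scale of spaces. The solutions are finite sums of oscillating wave packets, whose envelopes are ground states of width $t^{1/3}$. The proof combines an expansion to all orders with a normal form energy estimate, and it uses no numerical computation.
\end{abstract}

\maketitle

\section{Introduction}

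\subsection{Main results}
This paper concerns the long time behavior of real-valued solutions of
\begin{equation}\label{equ:CP}
\partial_t\phi+\partial_{x_1}(\Delta \phi+\phi^3)=0,\quad (t,x)\in [0,\infty)\times \R^{2}.
\end{equation}
The equation is locally well-posed in $H^r(\R^2)$ for $r\ge \frac14$ (see \cite{LinPas,Kin}), and the $H^1$ flow preserves
\begin{equation*}
M(\phi)=\int_{\R^2}\phi^2\,\dd x\quad\mbox{and}\quad E(\phi)=\int_{\R^2}\Big(\frac12|\nabla\phi|^2-\frac14\phi^4\Big)\dd x .
\end{equation*}
The mass $M$ is also invariant under the scaling $\phi\mapsto\lambda\phi(\lambda^3t,\lambda x)$. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ on $\R^2$. It generates the soliton $Q(x_1-t,x_2)$. By the sharp Gagliardo-Nirenberg inequality \cite{W83}, $H^1$ solutions with $M(\phi)<M(Q)$ are global. Chen-Lan-Yuan \cite{CLYmini} proved that there is no $H^1$ blow-up solution with $M(\phi)=M(Q)$ either. The next question is how these global solutions behave as $t\to\infty$.

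\begin{definition}
A global solution $\phi$ of \eqref{equ:CP} \emph{scatters} if there is $\phi_+\in L^2(\R^2)$ such that $\|\phi(t)-e^{-t\partial_{x_1}\Delta}\phi_+\|_{L^2}\to0$ as $t\to\infty$.
\end{definition}

By analogy with the mass-critical Schr\"odinger equation (NLS), one expects that all solutions with $M(\phi)<M(Q)$ scatter, and that the soliton is the only exception at the threshold. For \eqref{equ:CP}, scattering is known for data that are small in a weighted norm. Set $\xi_\pm=\sqrt3\,\xi_1\pm\xi_2$ and
\begin{equation*}
\|f\|_{H^{r,a}}=\Big\|\jap{\xi}^r\Big(\Big|\frac{\xi_+}{\xi_-}\Big|^a+\Big|\frac{\xi_-}{\xi_+}\Big|^a\Big)\widehat f(\xi)\Big\|_{L^2},
\end{equation*}
so that $H^{r,0}=H^r$. Correia-Kinoshita \cite{CK} proved that small data in $H^{0,\frac14}$ scatter. To our knowledge, the case of small data in the energy space was open.

\smallskip
Our main result shows that the expected picture is false. There is no positive mass below which all solutions scatter.

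\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item \emph{Non-scattering solutions of every mass.} For any $m>0$, there is a solution $\phi\in C([0,\infty);\Sch(\R^2))$ of \eqref{equ:CP} with $M(\phi)=m$ which does not scatter. It is bounded in every $H^r$, it satisfies $\|\phi(t)\|_{L^\infty}\sim t^{-\frac13}$ as $t\to\infty$, and
\begin{equation}\label{equ:noscat}
\lim_{t\to\infty}\|\phi(t)-e^{-t\partial_{x_1}\Delta}\phi_+\|_{L^2}^2=m+\|\phi_+\|_{L^2}^2,\quad\mbox{for any}\ \phi_+\in L^2(\R^2).
\end{equation}
\item \emph{Failure of small data scattering.} For any $r\ge0$, $0\le a<\frac14$ and $\delta>0$, there is a solution as in \emph{(i)}, for some $m>0$, such that
\begin{equation*}
\sup_{t\ge0}\|\phi(t)\|_{H^{r,a}}\le\delta .
\end{equation*}
\end{enumerate}
\end{theorem}

These solutions have explicit asymptotics. For $\kappa\in\R$ with $\kappa^2<3$, we set
\begin{equation}\label{equ:param}
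k=(1,\kappa),\quad v=(3+\kappa^2,2\kappa),\quad d=3-\kappa^2,\quad Bx=\Big(\frac{x_1-\kappa x_2}{\sqrt d},x_2\Big).
\end{equation}

\begin{theorem}\label{thm:packets}
For each $\kappa$ with $2\le\kappa^2<3$, there are $\beta=\beta(\kappa)>0$ and $y_*=y_*(\kappa)\in\R^2$ with the following property. Set $\ell(t)=(3\beta t)^{\frac13}$ and
\begin{equation*}
\mathcal Q_\kappa(t,x)=\frac{2}{\sqrt3\,\ell(t)}\,Q\Big(\frac{B(x+vt)}{\ell(t)}-y_*\Big)\cos\Big(k\cdot x+|k|^2t-\frac{\ell(t)}{\beta}\Big).
\end{equation*}
Let $\kappa_1,\dots,\kappa_J$ be distinct numbers with $2\le\kappa_j^2<3$, and let $k_j=(1,\kappa_j)$. Then there are $T_0>0$ and a solution $\phi\in C([T_0,\infty);\Sch(\R^2))$ of \eqref{equ:CP} such that the following hold.
\begin{enumerate}
\item \emph{Asymptotics.} For any $r\ge0$ and $t\ge T_0$,
\begin{equation*}
\Big\|\phi(t)-\sum_{j=1}^J\mathcal Q_{\kappa_j}(t)\Big\|_{H^r}\lesssim t^{-\frac13},\qquad
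\Big\|\phi(t)-\sum_{j=1}^J\mathcal Q_{\kappa_j}(t)\Big\|_{L^\infty}\lesssim t^{-\frac23}.
\end{equation*}
\item \emph{Mass.} We have $M(\phi)=\frac23M(Q)\sum_{j=1}^J\sqrt{3-\kappa_j^2}$.
\item \emph{Concentration in frequency.} For any $\rho>0$ and $N\ge0$,
\begin{equation*}
\lim_{t\to\infty}\ \sup\big\{\jap\xi^N|\widehat\phi(t,\xi)|:\ |\xi\pm k_j|\ge\rho\ \mbox{for all $j$ and both signs}\big\}=0.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
One packet gives every mass in $(0,\frac23M(Q)]$. Two packets give a continuum of non-scattering solutions with the threshold mass $M(Q)$, for instance with $\kappa_1=-\kappa_2=\sqrt{39}/4$. None of them contains a soliton. Since $|\widehat\phi(t)|^2$ concentrates on a finite set, \eqref{equ:noscat} also holds if $e^{-t\partial_{x_1}\Delta}$ is replaced by any family of Fourier multipliers of modulus one. Hence no phase correction restores scattering.
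\end{remark}

\begin{remark}
On the basis of numerical simulations, Klein-Roudenko-Stoilov \cite[Conjecture 2]{KRS} conjectured that Schwartz solutions with $M(\phi)<M(Q)$ are dispersed. Theorem \ref{thm:main} disproves this if dispersion is understood as scattering. Our solutions do tend to zero in $L^\infty$, so the weaker reading as uniform decay is not contradicted. We make no claim about the stability of these solutions.
\end{remark}

\subsection{Previous results}
For the mass-critical NLS, Dodson \cite{Dod} proved scattering below the ground state. At the threshold mass, he showed that the non-scattering solutions are the soliton and its pseudo-conformal image, up to symmetries (see \cite{Dod2}).

\smallskip
For \eqref{equ:CP}, the dynamics near $Q$ were studied by Farah-Holmer-Roudenko-Yang \cite{FHRY}, Chen-Lan-Yuan \cite{CLY} and Bozgan-Ghoul-Masmoudi-Yang \cite{BGMY}. After the nonexistence result of \cite{CLYmini}, Lan-Yuan \cite{LY} constructed a minimal mass blow-up solution in $H^{\frac79}$. On the side of scattering, Anjolras \cite{Anj} treated data for which $\|\phi_0\|_{H^3}+\||x|\phi_0\|_{L^2}$ is small. The work closest to ours is \cite{CK}. Besides scattering in $H^{0,\frac14}$, it shows that the global flow map on small balls of $H^{r,a}$ is not $C^3$ when $a<\frac14$. That excludes a proof of scattering by contraction. Theorem \ref{thm:main} shows that the conclusion itself fails for $a<\frac14$.

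\smallskip
The approximation of highly oscillating solutions of the generalized KdV equation (gKdV) by solutions of NLS was used by Christ-Colliander-Tao \cite{CCT}, Tao \cite{Tao} and Killip-Kwon-Shao-Visan \cite{KKSV}. For the mass-critical gKdV, the ground state of the embedded NLS is heavier than the soliton. For \eqref{equ:CP}, its mass depends on the direction of the carrier wave and can be arbitrarily small. This is the starting point of the present work.

\smallskip
Global non-scattering solutions built on a flattening ground state were constructed by Donninger-Krieger \cite{DK} and Ortoleva-Perelman \cite{OP} for energy-critical equations, and by Martel-Pilod \cite{MP} for the mass-critical gKdV. Those solutions are close to a soliton of the equation itself, so they are not small in the critical norm. The effect of small perturbations on the scale of an NLS ground state is described formally by Fibich-Papanicolaou \cite{FP}. It was used to construct minimal blow-up solutions by Rapha\"el-Szeftel \cite{RS} and Le Coz-Martel-Rapha\"el \cite{LMR}. Our expansion is in the spirit of these works, with a scale that tends to infinity.

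\subsection{Strategy of the proof}
The dispersion relation of \eqref{equ:CP} is $\omega(\xi)=\xi_1|\xi|^2$. Its Hessian at $k=(1,\kappa)$ has determinant $4d$. If $d>0$, the envelope of a wide packet with carrier frequency $k$ solves, at leading order, the focusing cubic NLS in the variable $Bx$. The ground state of this NLS corresponds to a packet of mass $\frac23\sqrt d\,M(Q)$, which tends to zero with $d$.

\smallskip
For NLS, the width $\lambda$ of the ground state is a neutral parameter. Its motion is therefore decided by the corrections to NLS, which come from third order dispersion, from the derivative in the nonlinearity, and from the third harmonic. They lead to
\begin{equation*}
\dot\lambda^2=\frac{4\Gamma(\kappa)}{\|yQ\|_{L^2}^2}\,\frac1{\lambda^4}+O(\lambda^{-6}).
\end{equation*}
We prove that $\Gamma(\kappa)>0$ for $2\le\kappa^2<3$, which allows $\lambda\sim t^{\frac13}$. This is much slower than the linear spreading $\lambda\sim t$, and the packet stays nonlinear for all time. In Section \ref{S:Profile}, we solve the envelope equations to all orders in $\lambda^{-1}$, and we obtain an approximate solution $U$ whose error decays faster than any power of $t$.

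\smallskip
As in Bourgain-Wang \cite{BW}, it then suffices to prove a polynomial bound for the flow linearized at $U$. The usual energy estimate only gives $\exp(Ct^{\frac13})$. Moreover, \eqref{equ:CP} has no phase invariance, and we have no conserved quantity that is coercive near $U$. In Section \ref{S:Linear}, we build a positive quadratic form, equivalent to the $L^2$ norm, which is conserved by the linearized NLS flow away from its generalized kernel. We show that this form can be transferred to \eqref{equ:CP} without any frequency cut-off, after a normal form correction in the sense of \cite{Shatah}. The generalized kernel is controlled by exact symmetries of the family of packets. In Section \ref{S:End}, we conclude by the backward compactness argument of Merle \cite{Merle} and Martel \cite{Martel}, using Kato smoothing \cite{Kato} for the higher derivatives.

\subsection{Notation and conventions}\label{SS:Nota}
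We write $\jap x=(1+|x|^2)^{\frac12}$, $\T=\R/2\pi\mathbb Z$, and $\Sch$ for the Schwartz class. The Fourier transform is unitary. We regard $L^2(\R^2;\mathbb C)$ as a real Hilbert space, with
\begin{equation*}
(f,g)={\rm Re}\int_{\R^2}f\bar g\quad\mbox{and}\quad\|f\|=(f,f)^{\frac12}.
\end{equation*}
Implicit constants may depend on $\kappa_1,\dots,\kappa_J$ and on the indices of the norms involved, but never on time. A function $f(t,x)$ is called \emph{negligible} if $\|\jap x^N\partial_x^\alpha f(t)\|\lesssim t^{-N}$ for all $N$, all $\alpha$ and all large $t$.

\smallskip
In the variable $y\in\R^2$, we set $\partial_l=\partial_{y_l}$, $\Lambda=1+y\cdot\nabla$ and
\begin{equation*}
L_+=1-\Delta-3Q^2,\quad L_-=1-\Delta-Q^2,\quad \LL f=(1-\Delta)f-Q^2(2f+\bar f).
\end{equation*}
Thus $\LL f=L_+{\rm Re}f+iL_-{\rm Im}f$. We use the following classical facts (see \cite{Kwong,W85} and \cite[Section 2]{RS}). We have $Q\in\Sch$, $\|\nabla Q\|=\|Q\|$, $L_-\ge0$, and
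\begin{equation*}
\ker L_-={\rm span}\{Q\},\quad \ker L_+={\rm span}\{\partial_1Q,\partial_2Q\}.
\end{equation*}
If a real function $g\in\Sch$ is orthogonal to $\ker L_\pm$, then $L_\pm f=g$ has a real solution $f\in\Sch$. Moreover,
\begin{equation}\label{equ:alg}
L_+\Lambda Q=-2Q,\quad L_-(y_lQ)=-2\partial_lQ,\quad L_-(|y|^2Q)=-4\Lambda Q .
\end{equation}
Let $\varrho\in\Sch$ be the radial solution of $L_+\varrho=|y|^2Q$, so that $(Q,\varrho)=\frac12\|yQ\|^2$. Set
\begin{equation*}
(h_1,h_2,h_3,h_4)=(iQ,\partial_1Q,\partial_2Q,\Lambda Q),\quad (g_1,g_2,g_3,g_4)=(i\varrho,y_1Q,y_2Q,|y|^2Q).
\end{equation*}
The matrix $((h_l,g_{l'}))_{l,l'}$ is diagonal and invertible. Let $\Pi$ be the orthogonal projection onto the real span of the eight functions $ih_l$, $g_l$. By \eqref{equ:alg}, each $\LL(ig_l)$ lies in the range of $\Pi$. Finally, $\LL$ is coercive up to the directions $Q,g_1,\dots,g_4$. In particular, there is $C_*>0$ such that
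\begin{equation}\label{est:coer}
(\tL f,f)\gtrsim\|f\|_{H^1}^2\ \ \mbox{for all}\ f\in H^1(\R^2;\mathbb C),\quad\mbox{where}\ \ \tL=\LL+C_*\Pi .
\end{equation}

\section{The wave packet profile}\label{S:Profile}

\subsection{The envelope equations}\label{SS:Env}
Fix $\kappa$ with $2\le\kappa^2<3$, and recall \eqref{equ:param}. With $q(\zeta)=3\zeta_1^2+2\kappa\zeta_1\zeta_2+\zeta_2^2$, we have, for $n\in\mathbb Z$,
\begin{equation*}
\Omega_n(\zeta):=\omega(nk+\zeta)-n|k|^2-v\cdot\zeta=(n^3-n)|k|^2+(n^2-1)v\cdot\zeta+nq(\zeta)+\omega(\zeta).
\end{equation*}
Define $X=(X_1,X_2)=B^T\nabla_y$ and a third order operator $\mathcal D$ by
\begin{equation*}
X_1=d^{-\frac12}\partial_1,\quad X_2=\partial_2-\kappa X_1,\quad \mathcal D=2X_1^2(X_1+\kappa X_2).
\end{equation*}
Then $q(X)=\Delta$ and $\omega(X)=X_1\Delta-\mathcal D$.

\smallskip
Given functions $b(\e)\in\R$ and $\nu(\e)\in\R^2$, let $(\e,z,\gamma)(t)$ solve
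\begin{equation}\label{equ:ODE}
\dot\e=-\e^3b(\e),\quad \dot z=\e\nu(\e),\quad\dot\gamma=\e^2 .
\end{equation}
Here $\e$ is the inverse of the width of the packet. We use the variables
\begin{equation}\label{equ:var}
y=\e(t)\big(B(x+vt)-z(t)\big),\quad \vartheta=k\cdot x+|k|^2t-\gamma(t).
\end{equation}
For $f=f(t,y)$, the chain rule gives $\partial_{x_1}(fe^{in\vartheta})=e^{in\vartheta}(in+\e X_1)f$ and
\begin{equation}\label{equ:chain}
(\partial_t+\partial_{x_1}\Delta)(\e fe^{in\vartheta})=\e e^{in\vartheta}\big[\partial_t-i\Omega_n(-i\e X)-\e^2(in+b\Lambda+\nu\cdot\nabla)\big]f .
\end{equation}
We look for a solution of \eqref{equ:CP} of the form
\begin{equation*}
\frac{\e}{\sqrt3}W(\e,y,\vartheta),\quad W=\sum_{n\ {\rm odd}}W_n(\e,y)e^{in\vartheta},\quad W_{-n}=\overline{W_n}.
\end{equation*}
Set $\tLam=\Lambda+\e\partial_\e$, and note that $\tLam$ commutes with $\e\nabla$. By \eqref{equ:chain}, the equations to be solved are $\mathcal E_n=0$, where
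\begin{equation}\label{equ:En}
\mathcal E_n=-(in+b\tLam+\nu\cdot\nabla)W_n-i\e^{-2}\Omega_n(-i\e X)W_n+\tfrac13(in+\e X_1)(W^3)_n ,
\end{equation}
and $(W^3)_n$ is the $n$-th Fourier coefficient of $W^3$ in $\vartheta$. Note that $\mathcal E_{-n}=\overline{\mathcal E_n}$. We write $A=W_1$, and we define $\mu(\e)\in\R^2$ and $\mathcal G$ by
\begin{equation*}
\nu\cdot\nabla=\e X_1+\mu\cdot\nabla,\quad \mathcal E_1=-(i+\e X_1)\mathcal G .
\end{equation*}
Since $\Omega_1(-i\e X)=-\e^2\Delta+i\e^3(X_1\Delta-\mathcal D)$, we find
\begin{equation}\label{equ:G}
\mathcal G=(1-\Delta)A-\tfrac13(W^3)_1-i(1-i\e X_1)^{-1}\big(\e\mathcal D+b\tLam+\mu\cdot\nabla\big)A .
\end{equation}

Until the end of Section \ref{SS:Formal}, all these objects are formal power series in $\e$, with coefficients in $\Sch$, $\R$ or $\R^2$. Inverses such as $(1-i\e X_1)^{-1}$ are expanded in powers of $\e$, so their coefficients are differential operators. A series is \emph{of real type} if it has the form $\sum_p(i\e)^pf_p$ with $f_p$ real. We call $(A,b,\mu)$ \emph{admissible} if $A=Q+O(\e)$ is of real type and $b$, $\mu$ are real and odd in $\e$.

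\begin{lemma}\label{le:harm}
Let $(A,b,\mu)$ be admissible.
\begin{enumerate}
\item \emph{Higher harmonics.} The equations $\mathcal E_n=0$, for odd $|n|\ge3$, have a unique solution with $W_n=O(\e^2)$ and with finitely many harmonics at each order in $\e$. If $(A,b,\mu)$ is changed by $O(\e^p)$, these $W_n$ change by $O(\e^{p+2})$. The series $W_n$ and $\mathcal G$ are of real type, and
\begin{equation}\label{equ:W3}
\tfrac13(W^3)_1=|A|^2A+\frac{\e^2Q^5}{24|k|^2}+O(\e^3).
\end{equation}
\item \emph{Conservation laws.} With this choice of $W_n$, set
\begin{equation*}
\mathcal M=\sum_{n>0}\|W_n\|^2,\quad \mathcal P_l=\sum_{n>0}\big(W_n,(in+\e X_1)^{-1}\partial_lW_n\big),\quad l=1,2 .
\end{equation*}
Then $\mathcal M$ is even in $\e$, $\mathcal P=(\mathcal P_1,\mathcal P_2)$ is odd in $\e$, and
\begin{equation}\label{equ:cons}
(\mathcal E_1,A)=-\frac b2\,\e\partial_\e\mathcal M,\quad (\mathcal G,\partial_lA)=-\frac b2\,\partial_\e(\e\mathcal P_l).
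\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). For $|n|\ge3$ we have $\Omega_n(0)\ne0$, and $\mathcal E_n=0$ reads
\begin{equation*}
W_n=\e^2\Omega_n(-i\e X)^{-1}\Big[\tfrac13(n-i\e X_1)(W^3)_n-(n-ib\tLam-i\nu\cdot\nabla)W_n\Big].
\end{equation*}
Because of the factor $\e^2$, this system determines the coefficients recursively, with the stated dependence on $(A,b,\mu)$. Series of real type are stable under products, under complex conjugation, and under all the operators in this formula and in \eqref{equ:G}. Finally, $W_3=\e^2Q^3/(24|k|^2)+O(\e^3)$ and $\frac13(W^3)_1=|A|^2A+\bar A^2W_3+O(\e^4)$, which gives \eqref{equ:W3}.

\smallskip
Proof of (ii). The scalar product of two series of real type is even in $\e$. Applying this to $\mathcal M$ and $\e\mathcal P_l$ gives the parity statements.

Let $\mathsf m_n$ be either the identity or $\e(in+\e X_1)^{-1}\partial_l$. It is symmetric and commutes with $\tLam$. We compute $\sum_{n>0}(\mathcal E_n,\mathsf m_nW_n)$ from \eqref{equ:En}. The linear terms other than $b\tLam$ are skew-symmetric and commute with $\mathsf m_n$, so they do not contribute. The nonlinear term contributes a multiple of
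\begin{equation*}
\int_{\R^2\times\T}W^3(\partial_\vartheta+\e X_1)W\quad\mbox{or}\quad\int_{\R^2\times\T}W^3\partial_lW,
\end{equation*}
and both integrals vanish. Since $\Lambda$ is skew-symmetric, we also have
\begin{equation*}
2(\tLam W_n,\mathsf m_nW_n)=\e\partial_\e(W_n,\mathsf m_nW_n).
\end{equation*}
As $\mathcal E_n=0$ for $n\ge3$, the two choices of $\mathsf m_n$ give \eqref{equ:cons}.
\end{proof}

\subsection{Solution to all orders}\label{SS:Formal}
We now solve the remaining equation $\mathcal G=0$. We impose that $\mathcal M$ is constant and that $\mathcal P$ vanishes. These conditions determine $b$ and $\mu$, and by \eqref{equ:cons} they imply the solvability conditions for $L_\pm$.

\begin{proposition}\label{prop:formal}
There is an admissible triple $(A,b,\mu)$ with $\mathcal G=0$ and $b=b_1\e+O(\e^3)$, where $b_1>0$.
\end{proposition}

\begin{proof}
Set $S_*=-\frac14|y|^2Q$, so that $L_-S_*=\Lambda Q$ and $c_0:=(S_*,\Lambda Q)=\frac14\|yQ\|^2$. From $[L_-,\Lambda]=2L_--2+2Q\Lambda Q$, we obtain, for real $f\in\Sch$,
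\begin{equation}\label{equ:comm}
(Q\Lambda Q,f^2)-\|f\|^2=(L_-f,(\Lambda-1)f).
\end{equation}
By induction on odd $p$, we construct admissible triples such that
\begin{equation}\label{equ:ind}
\mathcal G=O(\e^{p+2}),\quad\mathcal P=O(\e^{p+2}),\quad\mathcal M=\|Q\|^2+O(\e^{p+3}).
\end{equation}
For $p=-1$, this holds with $(A,b,\mu)=(Q,0,0)$. To pass from $p-2$ to $p$, we add
\begin{equation*}
i\e^pS_p+\e^{p+1}T_p\ \ \mbox{to}\ A,\qquad b_p\e^p\ \ \mbox{to}\ b,\qquad \mu_p\e^p\ \ \mbox{to}\ \mu,
\end{equation*}
with $S_p,T_p\in\Sch$ real. The resulting formal series then satisfy $\mathcal G=0$.

\smallskip
{\it Step 1. Choice of $S_p$, $\mu_p$ and $T_p$ for a given $b_p$.} Before the modification, we have $\mathcal G=i\e^pG_p+O(\e^{p+1})$ with $G_p$ real. The first identity in \eqref{equ:cons} gives $(G_p,Q)=0$. Let $L_-^{-1}G_p$ be the preimage of $G_p$ that is orthogonal to $Q$. The modification changes $G_p$ into
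\begin{equation*}
G_p+L_-S_p-b_p\Lambda Q-\mu_p\cdot\nabla Q .
\end{equation*}
By \eqref{equ:alg}, this vanishes for
\begin{equation*}
S_p=S_p^\circ+b_pS_*,\quad S_p^\circ=-L_-^{-1}G_p-\tfrac12(\mu_p\cdot y)Q .
\end{equation*}
The coefficient of $\e^p$ in $\mathcal P$ is changed by $-2(S_p,\nabla Q)$. Since $(S_*,\nabla Q)=0$ and $((\mu_p\cdot y)Q,\nabla Q)=-\frac12\|Q\|^2\mu_p$, there is a unique $\mu_p$, independent of $b_p$, which cancels this coefficient. By parity, $\mathcal P=O(\e^{p+2})$ for any $T_p$.

Take first $T_p=0$. Then $\mathcal G=\e^{p+1}G_{p+1}+O(\e^{p+2})$ with $G_{p+1}$ real, and the second identity in \eqref{equ:cons} gives $(G_{p+1},\nabla Q)=0$. We may therefore choose $T_p$ with $L_+T_p=-G_{p+1}$, and then $\mathcal G=O(\e^{p+2})$. By \eqref{equ:alg},
\begin{equation}\label{equ:QT}
2(Q,T_p)=(G_{p+1},\Lambda Q).
\end{equation}
As $\mathcal M$ is even, it only remains to choose $b_p$ so that the coefficient $\mathcal M_{p+1}$ of $\e^{p+1}$ in $\mathcal M$ vanishes.

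\smallskip
{\it Step 2. The equation for $b_1$.} Let $p=1$. Write $S=S_1$, $S^\circ=S_1^\circ$ and $\mathcal D'=\mathcal D+\mu_1\cdot\nabla$. Here $G_1=-\mathcal DQ$, so $S^\circ$ is odd in $y$ and $L_-S^\circ=\mathcal D'Q$. The coefficient of $\e$ in $\mathcal P$ is $-2(S,\nabla Q)-(X_1Q,\nabla Q)$. Hence
\begin{equation}\label{equ:Z}
Z:=S^\circ+\tfrac12X_1Q\quad\mbox{satisfies}\quad (Z,\nabla Q)=0 .
\end{equation}
From \eqref{equ:G} and \eqref{equ:W3},
\begin{equation*}
G_2=-QS^2-\frac{Q^5}{24|k|^2}+\big(\mathcal D'+b_1(\Lambda+1)\big)S+X_1(\mathcal D'+b_1\Lambda)Q .
\end{equation*}
By \eqref{equ:QT}, $\mathcal M_2=\|S\|^2+(G_2,\Lambda Q)$. We use \eqref{equ:comm}, the identity $L_-S=(\mathcal D'+b_1\Lambda)Q$, and $(Q^5,\Lambda Q)=\frac23\int Q^6$. After integration by parts, this gives
\begin{equation*}
\begin{aligned}
\mathcal M_2&=\Big(S,(\Lambda+1)(\mathcal D'+b_1\Lambda)Q-\big(\mathcal D'+b_1(\Lambda-1)\big)\Lambda Q\Big)\\
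&\quad-\frac{1}{36|k|^2}\int Q^6+(X_1\mathcal D'Q,\Lambda Q).
\end{aligned}
\end{equation*}
A homogeneous constant coefficient operator $\mathsf D$ of order $n$ satisfies $\mathsf D\Lambda=(\Lambda+n)\mathsf D$. If it is symmetric, it follows that $(\mathsf DQ,\Lambda Q)=\frac n2(\mathsf DQ,Q)$. Therefore the first and last terms above are equal, respectively, to
\begin{equation*}
(S,2b_1\Lambda Q-2\mathcal DQ)=2c_0b_1^2-2(S^\circ,\mathcal DQ)\quad\mbox{and}\quad-(\mathcal DQ+\mathcal D'Q,X_1Q).
\end{equation*}
We obtain $\mathcal M_2=2c_0b_1^2-2\Gamma$, where
\begin{equation*}
\Gamma=\frac1{72|k|^2}\int Q^6+(Z,\mathcal DQ)+\tfrac12(\mathcal D'Q,X_1Q).
\end{equation*}
By \eqref{equ:Z}, we have $(Z,\mathcal DQ)=(Z,\mathcal D'Q)$ and $\mathcal D'Q=L_-(Z-\frac12X_1Q)$. Thus
\begin{equation}\label{equ:Gamma}
\Gamma=\frac1{72|k|^2}\int Q^6+(L_-Z,Z)-\frac1{4d}(L_-\partial_1Q,\partial_1Q).
\end{equation}

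{\it Step 3. Positivity of $\Gamma$.} Set $m_n=\int|\xi|^{2n}|\widehat Q|^2\dd\xi$. We have $m_0=m_1$ and $m_1^2\le m_0m_2$, so $m_2\ge m_1$. Since $L_-\partial_1Q=2Q^2\partial_1Q$ and $Q$ is radial,
\begin{equation}\label{equ:neg}
(L_-\partial_1Q,\partial_1Q)=\int Q^2|\nabla Q|^2=\tfrac13(\nabla Q^3,\nabla Q)=\tfrac13(m_1+m_2).
\end{equation}
To bound $(L_-Z,Z)$ from below, we use the third angular mode. Let $F$ be the component of $L_-Z$ in the angular modes $\pm3$, and let $f=(1-\Delta)^{-1}F$. By the Cauchy-Schwarz inequality for the nonnegative form $L_-$, and by $L_-\le1-\Delta$,
\begin{equation*}
(F,f)^2=(L_-Z,f)^2\le(L_-Z,Z)(L_-f,f)\le(L_-Z,Z)(F,f).
\end{equation*}
Hence $(L_-Z,Z)\ge(F,f)$. In $L_-Z=\mathcal DQ+\mu_1\cdot\nabla Q+Q^2X_1Q$, only $\mathcal DQ$ contributes to $F$. We have
\begin{equation*}
\mathcal D=2d^{-\frac32}\partial_1^2\big((1-\kappa^2)\partial_1+\kappa\sqrt d\,\partial_2\big),
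\end{equation*}
so that, for $\xi=|\xi|(\cos\alpha,\sin\alpha)$,
\begin{equation*}
|\widehat F(\xi)|=\tfrac12d^{-\frac32}|\xi|^3\,\big|(1-\kappa^2)\cos3\alpha+\kappa\sqrt d\sin3\alpha\big|\,|\widehat Q(\xi)| .
\end{equation*}
Note that $(1-\kappa^2)^2+\kappa^2d=|k|^2$. By the Cauchy-Schwarz inequality and $m_2\ge m_1$,
\begin{equation*}
(F,f)=\frac{|k|^2}{8d^3}\int\frac{|\xi|^6}{1+|\xi|^2}|\widehat Q|^2\dd\xi\ge\frac{|k|^2}{8d^3}\,\frac{m_2^2}{m_1+m_2}\ge\frac{|k|^2}{32d^3}(m_1+m_2).
\end{equation*}
For $2\le\kappa^2<3$, we have $|k|^2\ge3$ and $0<d\le1$. Then \eqref{equ:Gamma} and \eqref{equ:neg} yield
\begin{equation*}
\Gamma\ge\frac{m_1+m_2}{d}\Big(\frac3{32}-\frac1{12}\Big)>0 .
\end{equation*}
We choose $b_1=\sqrt{\Gamma/c_0}$. This proves \eqref{equ:ind} for $p=1$.

\smallskip
{\it Step 4. The equation for $b_p$ when $p\ge3$.} Since $2p>p+1$, the function $G_{p+1}$ and the number $\mathcal M_{p+1}$ are affine in $b_p$. By Lemma \ref{le:harm}, the higher harmonics do not contribute to their slopes. From \eqref{equ:G},
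\begin{equation*}
\frac{\partial G_{p+1}}{\partial b_p}=-2QSS_*+\big(\mathcal D'+b_1(\Lambda+p)\big)S_*+(\Lambda+1)S+X_1\Lambda Q .
\end{equation*}
We use \eqref{equ:QT}, we discard the terms that are odd in $y$, and we apply \eqref{equ:comm} to $S_*$. Since the even part of $S$ is $b_1S_*$, we find
\begin{equation*}
\begin{aligned}
\frac{\partial\mathcal M_{p+1}}{\partial b_p}&=2(S,S_*)+\Big(\frac{\partial G_{p+1}}{\partial b_p},\Lambda Q\Big)\\
&=-2b_1\big(\Lambda Q,(\Lambda-1)S_*\big)+b_1\big((2\Lambda+p+1)S_*,\Lambda Q\big)=(p+3)c_0b_1 .
\end{aligned}
\end{equation*}
This slope is not zero, so there is a unique $b_p$ with $\mathcal M_{p+1}=0$. The induction is complete.
\end{proof}

\begin{remark}
The restriction $\kappa^2\ge2$ is used only in Step 3. Theorem \ref{thm:packets} holds for all distinct $\kappa_j\in(-\sqrt3,\sqrt3)$ at which the constant \eqref{equ:Gamma} is positive.
\end{remark}

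\subsection{The approximate solution}\label{SS:App}
By Borel's lemma, there are smooth functions $b,\nu$ on $[0,1]$ whose Taylor series at $\e=0$ are those of Proposition \ref{prop:formal}. Likewise, there is a real-valued $\mathcal W\in C^\infty([0,1];\Sch(\R^2\times\T))$ whose Taylor series is $\sum_n(in+\e X_1)^{-1}W_ne^{in\vartheta}$. From now on, $W$ denotes the smooth function $(\partial_\vartheta+\e X_1)\mathcal W$, whose Taylor series is the formal solution. In particular,
\begin{equation}\label{equ:W0}
\mathcal W(0)=2Q\sin\vartheta,\quad W(0)=2Q\cos\vartheta .
\end{equation}

Write $\nu=\nu_1\e+O(\e^3)$, and set $\beta=b_1$ and $y_*=\nu_1/b_1$. We solve \eqref{equ:ODE} with $\e(0)>0$ small. Then $\e(t)$ decreases to $0$, and $\lambda=\e^{-1}$ satisfies
\begin{equation*}
\frac{\dd}{\dd t}\lambda^3=3\beta+O(\lambda^{-2}),\quad \frac{\dd}{\dd t}\Big(\gamma-\frac\lambda\beta\Big)=O(\lambda^{-4}),\quad\frac{\dd}{\dd t}(z-\lambda y_*)=O(\lambda^{-4}).
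\end{equation*}
With a suitable choice of $z(0)$ and $\gamma(0)$, we obtain, for $t\ge1$,
\begin{equation}\label{est:param}
|\e^{-1}-\ell|+|\gamma-\ell/\beta|+|z-\ell y_*|\lesssim t^{-\frac13}.
\end{equation}

Now let $\kappa_1,\dots,\kappa_J$ be as in Theorem \ref{thm:packets}. Objects associated with $\kappa_j$ carry the index $j$, and the variables \eqref{equ:var} are denoted by $y^j$ and $\vartheta_j$. We omit the index when only one packet is involved. Define
\begin{equation*}
\Theta_j=\frac{\e_j}{\sqrt3}\mathcal W_j(\e_j,y^j,\vartheta_j),\quad U_j=\partial_{x_1}\Theta_j,\quad U=\sum_{j=1}^JU_j .
\end{equation*}
Thus $U_j=\frac{\e}{\sqrt3}W(\e,y,\vartheta)$. By \eqref{est:param}, $\e_j\sim t^{-\frac13}$ and $\jap{y^j}\sim\jap{t^{-\frac13}(x+v_jt)}$. The $v_j$ are distinct, so
\begin{equation}\label{est:sep}
\jap x\lesssim t\jap{y^j}\quad\mbox{and}\quad \jap{y^j}\jap{y^{j'}}\gtrsim t^{\frac23}\ \ \mbox{for}\ j\ne j' .
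\end{equation}
In particular, the product of two functions attached to different packets, with Schwartz profiles, is negligible.

\smallskip
We also introduce, for each packet, the functions
\begin{equation*}
\begin{aligned}
(\psi_{j,l})_{l=1}^4&=-\frac{\e}{\sqrt3}\Big(\partial_\vartheta\mathcal W,\ \e\partial_1\mathcal W,\ \e\partial_2\mathcal W,\ \e^2(b\tLam+\nu\cdot\nabla+\partial_\vartheta)\mathcal W\Big),\\
(\tpsi_{j,l})_{l=1}^4&=d^{-\frac14}\e\Big(\partial_\vartheta\mathcal W,\ \partial_1\mathcal W,\ \partial_2\mathcal W,\ \tLam\mathcal W\Big).
\end{aligned}
\end{equation*}

\begin{lemma}\label{le:app}
The following hold for large $t$.
\begin{enumerate}
\item \emph{Error.} The function $\Psi=\partial_tU+\partial_{x_1}(\Delta U+U^3)$ is negligible.
\item \emph{Pointwise estimates.} For all $\alpha$, $N$ and $j$,
\begin{equation}\label{est:U}
\begin{gathered}
|\partial_x^\alpha U|\lesssim t^{-\frac13}\jap{x/t}^{-N},\\
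\big|3U^2-\e_j^2Q^2(y^j)(2+e^{2i\vartheta_j}+e^{-2i\vartheta_j})\big|\lesssim t^{-1}\jap{y^j},\\
\Big|\partial_{x_1}(3U^2)-\sum_{j=1}^J2i\e_j^2Q^2(y^j)(e^{2i\vartheta_j}-e^{-2i\vartheta_j})\Big|\lesssim t^{-1}.
\end{gathered}
\end{equation}
\item \emph{Solutions of the adjoint equation.} The functions
\begin{equation*}
r_{j,l}=\partial_t\psi_{j,l}+(\Delta+3U^2)\partial_{x_1}\psi_{j,l}
\end{equation*}
are negligible, and $(\partial_{x_1}\psi_{j,l},\psi_{j',l'})=O(t^{-N})$ for all indices and all $N$.
\item \emph{Change of basis.} For fixed $j$, each $\psi_{j,l}$ is a linear combination of the $\tpsi_{j,l'}$ with coefficients $O(1)$, and each $\tpsi_{j,l}$ is a linear combination of the $\psi_{j,l'}$ with coefficients $O(t)$. Moreover, up to errors $O(t^{-\frac13})$ in $L^2_x$,
\begin{equation}\label{equ:psi0}
\tpsi_{j,l}\approx2d^{-\frac14}\e\,{\rm Re}\big(-ih_l(y)e^{i\vartheta}\big),\quad\partial_{x_1}\tpsi_{j,l}\approx2d^{-\frac14}\e\,{\rm Re}\big(h_l(y)e^{i\vartheta}\big).
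\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equ:chain}, for any solution of \eqref{equ:ODE},
\begin{equation}\label{equ:Theta}
\partial_t\Theta_j+\Delta U_j+U_j^3=\frac\e{\sqrt3}\mathcal R(\e,y,\vartheta),
\end{equation}
where $\mathcal R\in C^\infty([0,1];\Sch(\R^2\times\T))$ does not depend on the chosen solution. The operator $in+\e X_1$ commutes with the linear part of \eqref{equ:En}. Hence the Taylor series of $\mathcal R$ is $\e^2\sum_n(in+\e X_1)^{-1}\mathcal E_ne^{in\vartheta}=0$. Together with \eqref{est:sep}, this proves (i). Part (ii) follows from \eqref{equ:W0} and \eqref{est:sep}.

\smallskip
The system \eqref{equ:ODE} is autonomous. We may therefore replace $(\e,z,\gamma)(t)$ by
\begin{equation*}
\big(\e(t+t_0),\ z(t+t_0)+z_0,\ \gamma(t+t_0)+\gamma_0\big)
\end{equation*}
in \eqref{equ:var} and \eqref{equ:Theta}. The $\psi_{j,l}$ are the derivatives of $\Theta_j$ with respect to $\gamma_0$, the two components of $z_0$, and $t_0$, at the origin. Differentiating \eqref{equ:Theta} and using \eqref{est:sep}, we see that $r_{j,l}$ is negligible. Next,
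\begin{equation*}
\frac{\dd}{\dd t}(\partial_{x_1}\psi_{j,l},\psi_{j,l'})=(\partial_{x_1}r_{j,l},\psi_{j,l'})+(\partial_{x_1}\psi_{j,l},r_{j,l'})=O(t^{-N}).
\end{equation*}
The scalar product on the left tends to zero as $t\to\infty$. Indeed, it vanishes if $l=l'$, and we have $\|\psi_{j,1}\|_{H^1}\lesssim1$ and $\|\psi_{j,l}\|_{H^1}\lesssim\e$ for $l\ge2$. Integrating from infinity proves (iii) when $j=j'$. For $j\ne j'$ we use \eqref{est:sep}.

\smallskip
Finally, (iv) follows from $\e^2b\sim t^{-1}$ and \eqref{equ:W0}.
\end{proof}

\section{The linearized flow around the wave packets}\label{S:Linear}

In this section we study the equation
\begin{equation}\label{equ:lin}
\partial_tw+\partial_{x_1}(\Delta w+3U^2w)=f .
\end{equation}
By a \emph{smooth solution} on an interval $I$, we mean a real-valued solution that belongs to $C^1(I;H^r)$ for every $r$. Our goal is the following polynomial bound.

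\begin{proposition}\label{prop:lin}
There are $T_*\ge1$, $N_0\ge0$ and $C>0$ such that, for $T_*\le T_1\le T$, any smooth solution of \eqref{equ:lin} on $[T_1,T]$ with $w(T)=0$ satisfies
\begin{equation*}
\|w(t)\|\le C\int_t^T\tau^{N_0}\|f(\tau)\|\,\dd\tau,\quad\mbox{for any}\ t\in[T_1,T].
\end{equation*}
\end{proposition}

\subsection{An invariant quadratic form}
Let $\Sigma^r$ be the space with norm $\|\jap yf\|_{H^r}$. The next lemma gives a conserved form at the level of $L^2$ for the flow $\partial_sf=i\tL f$. It is defined by the classical resolvent integral for the sign function of an operator. The point is to control its deviation $K$ from the identity.

\begin{lemma}\label{le:K}
There is a real-linear symmetric operator $K$ on $L^2(\R^2;\mathbb C)$ with the following properties.
\begin{enumerate}
\item \emph{Coercivity.} There is $c_1\in(0,1)$ such that $((1+K)f,f)\ge c_1\|f\|^2$.
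\item \emph{Invariance.} For $f\in H^2$, we have $((1+K)f,i\tL f)=0$.
\item \emph{Smoothing.} The operator $K$ is bounded from $L^2$ to $\Sigma^2$. In particular, it is compact on $L^2$.
\item \emph{Commutator.} For $f\in H^3$, we have $|(Kf,\omega(X)f)|\lesssim\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tL=H+P$, where $H=1-\Delta$, $P=-Q^2(2+\mathcal C)+C_*\Pi$, and $\mathcal C$ is complex conjugation. The operator $P$ is bounded from $H^r$ to $\Sigma^r$ for all $r\ge0$. For $\tau\in\R$, set
\begin{equation*}
R_\tau=(\tL+i\tau)^{-1},\quad R^0_\tau=(H+i\tau)^{-1}.
\end{equation*}
By \eqref{est:coer} and the Lax-Milgram theorem, $R_\tau$ exists and is bounded from $L^2$ to $H^1$, uniformly in $\tau$. Its adjoint is $R_{-\tau}$. By Plancherel's theorem, for $0\le\sigma\le2$,
\begin{equation*}
\|R^0_\tau\|_{H^r\to H^{r+\sigma}}+\|R^0_\tau\|_{\Sigma^r\to\Sigma^{r+\sigma}}\lesssim\jap\tau^{\frac\sigma2-1}.
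\end{equation*}
From $R_\tau=R^0_\tau-R^0_\tau PR_\tau$, we deduce that
\begin{equation*}
\|R_\tau\|_{L^2\to L^2}\lesssim\jap\tau^{-1},\quad\|R_\tau\|_{L^2\to H^1}\lesssim\jap\tau^{-\frac12},\quad\|R^0_\tau f\|_{H^1}\lesssim\|R_\tau f\|_{H^1}.
\end{equation*}
In particular, $R_\tau-R_\tau^0$ is $O(\jap\tau^{-2})$ on $L^2$. Since $\frac1\pi\int_{-N}^NR^0_\tau\,\dd\tau$ converges strongly to the identity, we can define
\begin{equation*}
\mathsf S=\lim_{N\to\infty}\frac1\pi\int_{-N}^NR_\tau\,\dd\tau=1+\frac1\pi\int_\R(R_\tau-R_\tau^0)\,\dd\tau,\qquad 1+K=-i\,\mathsf S\,i .
\end{equation*}
Both $\mathsf S$ and $K$ are symmetric.

\smallskip
Proof of (i). By \eqref{est:coer}, $(R_\tau f,f)=(\tL R_\tau f,R_\tau f)\gtrsim\|R^0_\tau f\|_{H^1}^2$. Moreover, $\frac1\pi\int_\R\|R_\tau^0f\|_{H^1}^2\dd\tau=\|f\|^2$. Thus $\mathsf S$ is coercive, and so is $1+K$.

\smallskip
Proof of (ii). We have $((1+K)f,i\tL f)=-(\mathsf S(if),\tL f)$, and
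\begin{equation*}
(R_\tau(if),\tL f)=\big(if,f+\tau R_{-\tau}(if)\big)=\tau\big(R_\tau(if),if\big).
\end{equation*}
The last expression is odd in $\tau$, so its integral over $[-N,N]$ vanishes.

\smallskip
Proof of (iii) and (iv). We expand
\begin{equation*}
R_\tau-R^0_\tau=R^0_\tau Q^2(2+\mathcal C)R^0_\tau-C_*R^0_\tau\Pi R^0_\tau+R^0_\tau PR_\tau PR^0_\tau .
\end{equation*}
As an operator from $L^2$ to $\Sigma^3$, the second term is $O(\jap\tau^{-2})$. The third term is $O(\jap\tau^{-\frac32})$, as we see by using successively $R^0_\tau:L^2\to L^2$, $R_\tau:L^2\to H^1$ and $R^0_\tau:\Sigma^1\to\Sigma^3$. For the first term, we use $\mathcal CR^0_\tau=R^0_{-\tau}\mathcal C$ and, for $h,h'>0$,
\begin{equation*}
\int_\R\frac{\dd\tau}{(h+i\tau)(h'+i\tau)}=0,\quad\int_\R\frac{\dd\tau}{(h+i\tau)(h'-i\tau)}=\frac{2\pi}{h+h'} .
\end{equation*}
We obtain $K=-\mathsf N\mathcal C+K_1$, where $K_1$ is bounded from $L^2$ to $\Sigma^3$ and
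\begin{equation*}
\widehat{\mathsf Nf}(\xi)=\frac1\pi\int_{\R^2}\frac{\widehat{Q^2}(\xi-\xi')}{\jap\xi^2+\jap{\xi'}^2}\,\widehat f(\xi')\,\dd\xi' .
\end{equation*}
The operator $K_1$ clearly satisfies (iii) and (iv). The kernel above and its $\xi$-gradient are $O(\jap\xi^{-2}\jap{\xi-\xi'}^{-3})$. By Young's inequality, $\mathsf N$ is bounded from $L^2$ to $\Sigma^2$, which proves (iii).

Finally, $\mathsf N$ is symmetric, $\omega(X)$ is skew-symmetric, and both commute with $\mathcal C$. Hence
\begin{equation*}
2(\mathsf N\bar f,\omega(X)f)=([\mathsf N,\omega(X)]\bar f,f).
\end{equation*}
The symbol of $\omega(X)$ is a cubic polynomial, so the Fourier kernel of this commutator is $O(|\xi-\xi'||\widehat{Q^2}(\xi-\xi')|)$. The commutator is therefore bounded on $L^2$, which proves (iv).
\end{proof}

\subsection{The envelopes of the remainder}
Fix a packet $j$. For a real function $w\in L^2_x$ and $n\in\mathbb Z$, define
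\begin{equation*}
w_n=d^{\frac14}\e^{-1}e^{-in\vartheta}w,\quad\mbox{regarded as a function of}\ y .
\end{equation*}
No frequency cut-off is applied. Thus $\|w_n\|_{L^2_y}=\|w\|_{L^2_x}$, and we have the exact relations $e^{2i\vartheta}w_1=\bar w_1$ and $e^{-2i\vartheta}w_1=w_3$. The \emph{corrected envelope} of $w$ is
\begin{equation*}
\mathcal T_jw=w_1+\frac{\e^2Q^2}{24|k|^2}\,w_3 .
\end{equation*}
Errors will be measured in the norm $\|g\|_*=\|\jap y^{-1}g\|_{H^{-2}}$, which is dual to that of $\Sigma^2$. Note that
\begin{equation}\label{est:star}
\|\partial_y^\alpha(\jap yg)\|_*+\|\partial_y^\alpha g\|_*+\|\Lambda g\|_*\lesssim\|g\|\ \ \mbox{for}\ |\alpha|\le2,\qquad\|Q^2g\|_*\lesssim\|g\|_* .
\end{equation}

\begin{lemma}\label{le:env}
Let $w$ be a smooth solution of \eqref{equ:lin}, and let $a=\mathcal T_jw$. Then, for large $t$,
\begin{equation*}
\partial_ta=i\e^2\LL a-\e^3\omega(X)a+\mathcal T_jf+{\rm Err},\quad\mbox{with}\ \ \|{\rm Err}\|_*\lesssim t^{-1}\|w\| .
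\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{equ:chain},
\begin{equation*}
\partial_tw_n=i\Omega_n(-i\e X)w_n+\e^2(in+b\Lambda+\nu\cdot\nabla)w_n-(in+\e X_1)(3U^2w_n)+f_n .
\end{equation*}
We use $|b|+|\nu|\lesssim\e\sim t^{-\frac13}$, the estimates \eqref{est:star}, and the first two lines of \eqref{est:U}. Writing $O_*$ for bounds in the norm $\|\cdot\|_*$, we find
\begin{equation*}
\begin{aligned}
\partial_tw_1&=i\e^2\LL w_1-i\e^2Q^2w_3-\e^3\omega(X)w_1+f_1+O_*(\e^3\|w\|),\\
\partial_tw_3&=24i|k|^2w_3-\e^3\omega(X)w_3+f_3+O_*(\e\|w\|).
\end{aligned}
\end{equation*}
We multiply the second equation by $\e^2Q^2/(24|k|^2)$ and add it to the first. The terms $i\e^2Q^2w_3$ cancel. The remaining new terms are multiples of
\begin{equation*}
\e\dot\e\,Q^2w_3,\quad\e^4\LL(Q^2w_3),\quad\e^5[Q^2,\omega(X)]w_3 .
\end{equation*}
Each contains at most two derivatives of $w_3$, so each is $O_*(\e^3\|w\|)$.
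\end{proof}

\subsection{The energy functional}
For a real function $w\in L^2$, we set
\begin{equation*}
\mathcal F(t,w)=\|w\|^2+2\sum_{j=1}^J(Ka_j,a_j),\quad\mbox{where}\ \ a_j=\mathcal T_jw .
\end{equation*}

\begin{lemma}\label{le:energy}
The following hold for large $t$.
\begin{enumerate}
\item \emph{Coercivity.} We have $\mathcal F(t,w)\sim\|w\|^2$.
\item \emph{Time variation.} For a smooth solution of \eqref{equ:lin},
\begin{equation*}
\Big|\frac{\dd\mathcal F}{\dd t}\Big|\lesssim\Big(t^{-1}\|w\|+t^{-\frac23}\sum_{j=1}^J\|\Pi a_j\|+\|f\|\Big)\|w\| .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). The upper bound is clear. Let $(e_n)_{n\ge1}$ be an orthonormal basis of $L^2(\R^2;\R)$ made of Schwartz functions, and let $\pi_N$ be the projection onto the complex span of $e_1,\dots,e_N$. Since $K$ is compact, we can fix $N$ such that $\|K-\pi_NK\pi_N\|\le c_1/(4J)$. By Lemma \ref{le:K} (i),
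\begin{equation*}
(Ka_j,a_j)\ge-(1-c_1)\|\pi_Na_j\|^2-\frac{c_1}{4J}\|a_j\|^2 .
\end{equation*}
Consider the $2JN$ functions $d_j^{-\frac14}\e_je_n(y^j)e^{\pm i\vartheta_j}$. By \eqref{est:sep} and the Riemann-Lebesgue lemma, their Hermitian Gram matrix in $L^2_x$ tends to the identity as $t\to\infty$. Since $w$ is real and $\|\mathcal T_jw-w_1\|\lesssim\e^2\|w\|$, Bessel's inequality gives
\begin{equation*}
2\sum_{j=1}^J\|\pi_Na_j\|^2\le(1+o(1))\|w\|^2 ,
\end{equation*}
uniformly in $w$. It follows that $\mathcal F\ge(\frac{c_1}2-o(1))\|w\|^2$.

\smallskip
Proof of (ii). From \eqref{equ:lin},
\begin{equation*}
\frac{\dd}{\dd t}\|w\|^2=-\int\partial_{x_1}(3U^2)w^2\,\dd x+2(f,w).
\end{equation*}
For each packet, $\int Q^2(y)e^{2i\vartheta}w^2\dd x=\int Q^2\bar w_1^2\,\dd y$. We also have $(g,i\LL g)=-(g,iQ^2\bar g)$ for $g\in H^2$. Hence the last line of \eqref{est:U} gives
\begin{equation*}
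\frac{\dd}{\dd t}\|w\|^2=4\sum_{j=1}^J\e_j^2(a_j,i\LL a_j)+O\big(t^{-1}\|w\|^2+\|f\|\|w\|\big).
\end{equation*}
Next, $a_j$ is continuous in $t$ with values in $L^2$, and differentiable with values in $\jap yL^2$. By Lemma \ref{le:K} (iii), the function $(Ka_j,a_j)$ is differentiable, with derivative $2(Ka_j,\partial_ta_j)$. Lemma \ref{le:env} and Lemma \ref{le:K} (iii)--(iv) then give
\begin{equation*}
\frac{\dd}{\dd t}(Ka_j,a_j)=2\e_j^2(Ka_j,i\LL a_j)+O\big(t^{-1}\|w\|^2+\|f\|\|w\|\big).
\end{equation*}
The main terms add up to $4\sum_j\e_j^2((1+K)a_j,i\LL a_j)$. By Lemma \ref{le:K} (ii), this equals $-4C_*\sum_j\e_j^2((1+K)a_j,i\Pi a_j)$, and (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
It remains to control the eight directions $\Pi a_j$ for each packet. Four of them are removed by modulation, and the other four are almost conserved.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
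{\it Step 1. Decomposition.} By \eqref{equ:psi0}, \eqref{est:sep} and the Riemann-Lebesgue lemma,
\begin{equation}\label{equ:matrix}
\big(\mathcal T_j\partial_{x_1}\tpsi_{j',l'},g_l\big)\to\delta_{jj'}(h_{l'},g_l)\quad\mbox{as}\ t\to\infty .
\end{equation}
The limit is an invertible $4J\times4J$ matrix. By Lemma \ref{le:app} (iv), for $t\ge T_*$ with $T_*$ large, there is a unique decomposition
\begin{equation*}
w=\eta+\sum_{j,l}c_{j,l}(t)\,\partial_{x_1}\psi_{j,l},\quad\mbox{with}\ \ (\mathcal T_j\eta,g_l)=0\ \ \mbox{for all}\ j,l .
\end{equation*}
The vector $c=(c_{j,l})$ is $C^1$ and satisfies $|c|\lesssim t\|w\|$. In addition, $c(T)=0$ and $\eta(T)=0$. Define $\widetilde c=(\widetilde c_{j,l})$ by $\sum_l\dot c_{j,l}\psi_{j,l}=\sum_l\widetilde c_{j,l}\tpsi_{j,l}$, so that $|\dot c|\lesssim t|\widetilde c|$. Then $\eta$ is a smooth solution of \eqref{equ:lin} with right-hand side
\begin{equation*}
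\widetilde f=f-\sum_{j,l}\widetilde c_{j,l}\,\partial_{x_1}\tpsi_{j,l}-\sum_{j,l}c_{j,l}\,\partial_{x_1}r_{j,l}.
\end{equation*}
Let $N$ be a large number, to be fixed in Step 4, and set
\begin{equation*}
\sigma(t)=\|f(t)\|+t^{-N}\|w(t)\|,\quad\Phi(t)=\sigma(t)+\int_t^T\sigma(\tau)\,\dd\tau .
\end{equation*}
Below, only the constants denoted by $C_N$ depend on $N$. Since $r_{j,l}$ is negligible, the last sum in $\widetilde f$ is bounded in $L^2$ by $C_N\sigma$. We write $a_j=\mathcal T_j\eta$.

\smallskip
{\it Step 2. The almost conserved directions.} We claim that
\begin{equation}\label{est:Pi}
\|\Pi a_j\|\lesssim t^{-\frac13}\|\eta\|+C_Nt\Phi .
\end{equation}
Indeed, $\frac{\dd}{\dd t}(w,\psi_{j,l})=(f,\psi_{j,l})+(w,r_{j,l})$ and $w(T)=0$. Therefore $|(w,\psi_{j,l})|\le C_N\Phi$. By the last statement of Lemma \ref{le:app} (iii), the same bound holds for $(\eta,\psi_{j,l})$. By Lemma \ref{le:app} (iv), it follows that $|(\eta,\tpsi_{j,l})|\le C_Nt\Phi$. On the other hand, \eqref{equ:psi0} gives
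\begin{equation*}
(\eta,\tpsi_{j,l})=-2(a_j,ih_l)+O(t^{-\frac13}\|\eta\|).
\end{equation*}
Since $(a_j,g_l)=0$ for all $l$, this proves \eqref{est:Pi}.

\smallskip
{\it Step 3. The modulation equations.} We differentiate $(a_j,g_l)=0$ and use Lemma \ref{le:env}. Since $\LL(ig_l)$ lies in the range of $\Pi$, we have
\begin{equation*}
|(i\LL a_j,g_l)|=|(a_j,\LL(ig_l))|\lesssim\|\Pi a_j\| .
\end{equation*}
Hence $|(\mathcal T_j\widetilde f,g_l)|\lesssim t^{-\frac23}\|\Pi a_j\|+t^{-1}\|\eta\|$. Using \eqref{equ:matrix} and \eqref{est:Pi}, we obtain
\begin{equation}\label{est:mod}
|\widetilde c|+\|\widetilde f\|\lesssim t^{-1}\|\eta\|+C_Nt\Phi .
\end{equation}

{\it Step 4. Conclusion.} Let $\mathcal F(t)=\mathcal F(t,\eta(t))$. By Lemma \ref{le:energy}, \eqref{est:Pi} and \eqref{est:mod},
\begin{equation*}
\Big|\frac{\dd\mathcal F}{\dd t}\Big|\le\frac{2C_0}{t}\mathcal F+C_Nt\Phi\,\mathcal F^{\frac12},
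\end{equation*}
where $C_0\ge0$ does not depend on $N$. We now fix $N=C_0+5$. Since $\mathcal F(T)=0$, Gr\"onwall's inequality and Fubini's theorem give
\begin{equation*}
\|\eta(t)\|\lesssim\int_t^T\tau^{C_0+1}\Phi(\tau)\,\dd\tau\lesssim\int_t^T\tau^{C_0+2}\sigma(\tau)\,\dd\tau .
\end{equation*}
By \eqref{est:mod}, $|\dot c|\lesssim\|\eta\|+t^2\Phi$. Integrating from $T$ and using $\|w\|\lesssim\|\eta\|+|c|$, we find
\begin{equation*}
\|w(t)\|\lesssim\int_t^T\tau^{C_0+3}\sigma(\tau)\,\dd\tau=\int_t^T\big(\tau^{C_0+3}\|f(\tau)\|+\tau^{-2}\|w(\tau)\|\big)\dd\tau .
\end{equation*}
Another application of Gr\"onwall's inequality proves the proposition, with $N_0=C_0+3$.
\end{proof}

\section{End of the proofs of Theorems \ref{thm:main} and \ref{thm:packets}}\label{S:End}

\subsection{Uniform backward estimates}
We use the classical local theory given by the energy method. Data in $H^\infty=\bigcap_rH^r$ generate a unique $H^\infty$ solution of \eqref{equ:CP}, which can be continued in both time directions as long as its $H^3$ norm stays bounded.

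\begin{proposition}\label{prop:unif}
There is $T_0\ge T_*$ such that the following holds. For any $T>T_0$, the solution $\phi^T$ of \eqref{equ:CP} with $\phi^T(T)=U(T)$ exists on $[T_0,T]$. Moreover, for all $N$ and $\alpha$,
\begin{equation*}
\big\|\jap x^N\partial_x^\alpha(\phi^T-U)(t)\big\|\le C_{N,\alpha}\,t^{-N},\quad\mbox{for any}\ t\in[T_0,T],
\end{equation*}
where $C_{N,\alpha}$ does not depend on $T$.
\end{proposition}

\begin{proof}
The function $w=\phi^T-U$ satisfies $w(T)=0$ and
\begin{equation}\label{equ:w}
\partial_tw+\partial_{x_1}(\Delta w+3U^2w)=-\Psi-\partial_{x_1}(3Uw^2+w^3).
\end{equation}
We work on an interval $[T_1,T]\subset[T_*,T]$ on which the bootstrap assumption
\begin{equation}\label{est:boot}
\|w(t)\|_{H^3}\le t^{-N_0-2}
\end{equation}
holds. In particular, $\|w\|_{W^{1,\infty}}\lesssim t^{-N_0-2}$. All constants below are independent of $T_1$ and $T$.

\smallskip
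{\it Step 1. Estimate in $L^2$.} By \eqref{est:boot}, $\|\partial_{x_1}(3Uw^2+w^3)\|\lesssim t^{-N_0-2}\|w\|$. Proposition \ref{prop:lin} gives
\begin{equation*}
\|w(t)\|\lesssim\int_t^T\big(\tau^{N_0}\|\Psi(\tau)\|+\tau^{-2}\|w(\tau)\|\big)\dd\tau .
\end{equation*}
Since $\Psi$ is negligible, Gr\"onwall's inequality yields $\|w(t)\|\lesssim t^{-N}$ for every $N$.

\smallskip
{\it Step 2. Estimates in $H^r$.} Set
\begin{equation*}
\chi=\pi-\arctan\frac{x_1}t\sim1,\quad\varpi=-\partial_{x_1}\chi=\frac t{t^2+x_1^2},
\end{equation*}
and, for $r\in\mathbb N$,
\begin{equation*}
\mathcal I_r=\sum_{|\alpha|\le r}\int\chi|\partial_x^\alpha w|^2\dd x,\quad\mathcal J_r=\sum_{|\alpha|\le r}\int\varpi|\partial_x^\alpha w|^2\dd x .
\end{equation*}
For $u=\partial_x^\alpha w$ with $|\alpha|\le r$, integration by parts gives
\begin{equation*}
\begin{aligned}
-\frac{\dd}{\dd t}\int\chi u^2&+\int\varpi\big(3(\partial_{x_1}u)^2+(\partial_{x_2}u)^2\big)=-\int(\partial_t\chi+\partial_{x_1}^3\chi)u^2\\
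&+2\int\chi u\,\partial_x^\alpha\big(\Psi+\partial_{x_1}(3U^2w)+\partial_{x_1}(3Uw^2+w^3)\big).
\end{aligned}
\end{equation*}
We have $|\partial_t\chi|+|\partial_{x_1}^3\chi|\lesssim t^{-1}$. In the last two terms, we integrate by parts once in the part where all derivatives fall on one factor $w$. By \eqref{est:U}, all derivatives of $U^2$ are $O(t\varpi)$, so the term containing $U^2w$ is $O(t\mathcal J_r)$. By the usual Gagliardo-Nirenberg-Moser estimates, the nonlinear term is $O(\|w\|_{W^{1,\infty}}\|w\|_{H^r}^2)=O(t^{-1}\mathcal I_r)$. Summing over $\alpha$, and using $\mathcal J_0\lesssim t^{-1}\mathcal I_r$, we get
\begin{equation*}
-\frac{\dd}{\dd t}\mathcal I_r+\mathcal J_{r+1}\le C_r\big(t^{-1}\mathcal I_r+t\mathcal J_r+t\|\Psi\|_{H^r}^2\big).
\end{equation*}
For $N\ge C_r$, we multiply by $t^N$ and integrate. This gives
\begin{equation*}
t^N\mathcal I_r(t)+\int_t^T\tau^N\mathcal J_{r+1}\,\dd\tau\le C_r\int_t^T\tau^{N+1}\big(\mathcal J_r+\|\Psi\|_{H^r}^2\big)\dd\tau .
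\end{equation*}
By Step 1, $\int_{T_1}^T\tau^N\mathcal J_0\,\dd\tau\lesssim1$ for all $N$. By induction on $r$, the same holds for every $\mathcal J_r$, and
\begin{equation}\label{est:Hr}
\|w(t)\|_{H^r}\lesssim t^{-N},\quad\mbox{for all}\ r\ \mbox{and}\ N .
\end{equation}
Taking $r=3$ and $N=N_0+3$, we strictly improve \eqref{est:boot} for $t\ge T_0$, provided that $T_0$ is large. By continuity, $\phi^T$ exists on $[T_0,T]$ and satisfies \eqref{est:Hr} there.

\smallskip
{\it Step 3. Weighted estimates.} We prove by induction on $n\in\{0,\frac12,1,\frac32,\dots\}$ that $\|\jap x^nw(t)\|\lesssim t^{-N}$ for all $N$. The case $n=0$ is Step 1. Let $n\ge\frac12$. By the induction hypothesis, \eqref{est:Hr} and interpolation,
\begin{equation}\label{est:interp}
\|\jap x^{n-1}\partial_x^\alpha w(t)\|\lesssim t^{-N},\quad\mbox{for all}\ \alpha\ \mbox{and}\ N .
\end{equation}
For $0<\delta\le1$, let $\varphi=\jap x^n\jap{\delta x}^{-n}$. This function is bounded, and $|\partial_x^\alpha\varphi|\lesssim\jap x^{n-1}$ for $|\alpha|\ge1$, uniformly in $\delta$. By \eqref{equ:w},
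\begin{equation*}
(\partial_t+\partial_{x_1}\Delta)(\varphi w)=[\partial_{x_1}\Delta,\varphi]w-\varphi\Psi-3\varphi\,\partial_{x_1}(U^2w+Uw^2)-3(w\partial_{x_1}w)\varphi w .
\end{equation*}
By \eqref{est:interp}, \eqref{est:U} and \eqref{est:Hr}, the first three terms on the right are $O(t^{-N})$ in $L^2$ for every $N$. The last one is $O(t^{-2}\|\varphi w\|)$. The linear group is unitary on $L^2$, so Gr\"onwall's inequality gives $\|\varphi w(t)\|\lesssim t^{-N}$, uniformly in $\delta$. Letting $\delta\to0$ completes the induction. The proposition follows from \eqref{est:interp}, which now holds for all $n$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[End of the proof of Theorem \ref{thm:packets}]
Take a sequence $T_n\to\infty$. By Proposition \ref{prop:unif} and the equation, $\phi^{T_n}$ and $\partial_t\phi^{T_n}$ are bounded in $\Sch(\R^2)$, uniformly for $t$ in compact subsets of $[T_0,\infty)$. Bounded subsets of $\Sch$ are relatively compact. By the Arzel\`a-Ascoli theorem, a subsequence converges to a solution $\phi\in C([T_0,\infty);\Sch)$ of \eqref{equ:CP}, and $\phi-U$ is negligible.

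\smallskip
By \eqref{equ:W0} and \eqref{est:param}, we have $\|U_j-\mathcal Q_{\kappa_j}\|_{H^r}\lesssim t^{-\frac13}$ and $\|U_j-\mathcal Q_{\kappa_j}\|_{L^\infty}\lesssim t^{-\frac23}$. This proves (i).

\smallskip
Since $\det B=d^{-\frac12}$, we have $\|\mathcal Q_\kappa(t)\|^2\to\frac23\sqrt d\,M(Q)$ as $t\to\infty$. Different packets are asymptotically orthogonal. Hence (ii) follows from (i) and the conservation of mass.

\smallskip
It suffices to prove (iii) for each $U_j$. Let $W_n$ now denote the Fourier coefficients in $\vartheta$ of the smooth function $W$. Then
\begin{equation*}
|\widehat{U_j}(t,\xi)|\lesssim\e^{-1}\sum_{n\in\mathbb Z}\Big|\widehat{W_n}\big(\e,\e^{-1}(B^T)^{-1}(\xi-nk)\big)\Big| .
\end{equation*}
If $|\xi\pm k|\ge\rho$ for both signs, the terms $n=\pm1$ contribute $O(\e\jap\xi^{-N})$, because $W_{\pm1}$ is bounded in $\Sch$. The remaining part of $W$ is $O(\e^2)$ in $\Sch(\R^2\times\T)$. Its contribution is therefore bounded by
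\begin{equation*}
C\e\sum_n\jap n^{-N-2}\jap{\xi-nk}^{-N}\lesssim\e\jap\xi^{-N}.
\end{equation*}
This proves (iii).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Proof of (i). Write $m$ as a finite sum of distinct numbers in $(0,\frac23M(Q)]$. Each of them equals $\frac23\sqrt{3-\kappa_j^2}\,M(Q)$ for a unique $\kappa_j\in[\sqrt2,\sqrt3)$. Let $\phi$ be the solution given by Theorem \ref{thm:packets}. It has mass $m$, it is bounded in every $H^r$, and $\|\phi(t)\|_{L^\infty}\sim t^{-\frac13}$.

Let $\phi_+\in L^2$, and let $\mathcal B_\rho$ be the union of the balls of radius $\rho$ centered at the points $\pm k_j$. By Theorem \ref{thm:packets} (iii),
\begin{equation*}
\limsup_{t\to\infty}\int|\widehat\phi(t)||\widehat{\phi_+}|\,\dd\xi\le\sqrt m\,\|\widehat{\phi_+}\|_{L^2(\mathcal B_\rho)} .
\end{equation*}
The right-hand side tends to zero as $\rho\to0$. Hence $(\phi(t),e^{-t\partial_{x_1}\Delta}\phi_+)\to0$, which gives \eqref{equ:noscat}. A translation in time moves $T_0$ to $0$ and preserves all these properties.

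\smallskip
Proof of (ii). Take $J=1$ and $\kappa\in[\sqrt2,\sqrt3)$. Let $\mathfrak m(\xi)$ be the square of the weight that defines the $H^{r,a}$ norm. It is even and continuous at $k$. Since $2a<1$, the function $\jap\xi^{-N}\mathfrak m(\xi)$ is integrable for large $N$. Theorem \ref{thm:packets} (ii)--(iii) therefore gives
\begin{equation*}
\lim_{t\to\infty}\|\phi(t)\|_{H^{r,a}}^2=\mathfrak m(k)M(\phi)=\tfrac23M(Q)\,\mathfrak m(k)\sqrt d .
\end{equation*}
At $\xi=k$, we have $\jap\xi^2\le5$ and $1\le\xi_+/\xi_-=(\sqrt3+\kappa)^2/d\le12/d$. The limit is thus at most $C_rd^{\frac12-2a}$, where $C_r$ does not depend on $\kappa$. Since $a<\frac14$, it is smaller than $\delta^2$ when $\kappa$ is close to $\sqrt3$. For such $\kappa$ and for $T$ large enough, the solution $\phi(\cdot+T)$ has all the required properties.
\end{proof}

\end{document}
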